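\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Sliding and rerooting bijections for monotone Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We encode monotone factorizations of permutations, in any genus, by decorated one-face maps. In genus zero, this yields a bijective proof of the formula of Goulden, Guay-Paquet and Novak for monotone Hurwitz numbers and, more generally, a tree model for all double monotone Hurwitz numbers.

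The proof has two steps. Transpositions are first slid past one another until the sheets come in breadth-first order. The trees obtained in this way obey one global condition, which is then removed by following the orbits of a slit-slide-sew rerooting operator.
\end{abstract}

\section{Introduction}

\subsection{Bijections for Hurwitz numbers}

This paper is about bijective proofs of formulas counting factorizations of permutations. The classical example is that a cycle of length~$d$ is a product of $d-1$ transpositions in $d^{d-2}$ ways, which D\'enes~\cite{Den59} explained by viewing the transpositions as the edges of a tree.

More generally, let $\sigma$ be a permutation of $[d]=\{1,\dots,d\}$ with $m$ cycles, of lengths $\alpha_1,\dots,\alpha_m$. Writing $\sigma$ as a product of transpositions that act transitively on $[d]$ requires at least $d+m-2$ factors. According to Hurwitz~\cite{Hur91}, the number of such products of minimal length is
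\begin{equation}\label{eqhur}
(d+m-2)!\;d^{\,m-3}\prod_{i=1}^m\frac{\alpha_i^{\alpha_i}}{(\alpha_i-1)!}\,.
\end{equation}
A product of transpositions is \emph{monotone} if the larger elements of its factors weakly increase from left to right. Goulden, Guay-Paquet and Novak~\cite[Theorem~1.1]{GGN13} proved that the number of monotone products among those counted by~\eqref{eqhur} is
\begin{equation}\label{eqggn}
\frac{(2d+m-3)!}{(2d)!}\prod_{i=1}^m\alpha_i\binom{2\alpha_i}{\alpha_i}.
\end{equation}
These \emph{monotone Hurwitz numbers} matter beyond enumeration: their \emph{double} version, defined below, gives the coefficients in the topological expansion of the Harish-Chandra--Itzykson--Zuber integral~\cite{GGN14}.

Formula~\eqref{eqhur} was proved bijectively by Duchi, Poulalhon and Schaeffer~\cite{DPS14}, and its analog for products of arbitrary permutations by Bousquet-M\'elou and Schaeffer~\cite{BMS00}. The known proofs of~\eqref{eqggn} are of another nature: one solves a join-cut equation~\cite{GGN13}, or takes an alternating sum of the numbers of~\cite{BMS00}, as in the equivalent computation of Collins~\cite{Col03}. To our knowledge, finding a bijective proof has remained open beyond the case $m=1$, where~\eqref{eqggn} is a Catalan number~\cite{GM06}. The difficulty is that monotonicity is not invariant under relabeling. Monotone products can be drawn as maps~\cite{BCD21}, but these carry a total order on their vertices, to which the usual bijections with trees are not adapted.

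\bigskip
We solve this problem, directly for double numbers. We phrase our last step in terms of orbits, as Bettinelli, Fusy and Louf~\cite{BFL24} do for bipolar orientations and Schnyder woods. There, a sliding bijection turns maps with a marked vertex into maps whose marking has a certain global property, and the probability of this property is computed on each orbit of a rerooting operator. Here also, sliding will leave us with a global property, which holds with probability $1/d$ on each orbit. Our rerooting operator is itself a slit-slide-sew operation, of the kind introduced in~\cite{Bet14}.

\subsection{Factorizations and mobiles}\label{secdef}

Throughout the paper, we fix $\sigma$ as above, a partition $\beta=(\beta_1,\dots,\beta_n)$ of~$d$, and a genus $g\ge0$. We set
\[
r=m+n-2+2g .
\]
The elements of $[d]$ are called \emph{sheets}. Permutations act on the right: $x\sigma$ is the image of~$x$, and products are performed from left to right.

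\paragraph{Monotone factorizations.}
A \emph{star} with \emph{center}~$s$ is a word of transpositions $(a_1\,s)\cdots(a_k\,s)$ with $k\ge0$. The center is part of the data. The \emph{leaves} $a_1,\dots,a_k$ differ from~$s$ but need not be distinct. A \emph{monotone word} on a totally ordered set~$V$ is a concatenation of stars, one for each center in~$V$, taken by increasing centers, in which every leaf is an element of~$V$ smaller than the center of its star.

A \emph{monotone factorization} is a monotone word $\tau_1\cdots\tau_r$ of length~$r$ on~$[d]$ such that
\begin{itemize}
\item the permutation $\sigma\tau_1\cdots\tau_r$ has cycle type~$\beta$;
\item the group generated by $\sigma,\tau_1,\dots,\tau_r$ is transitive on~$[d]$.
\end{itemize}
Their number depends on $\sigma$ only through $\alpha=(\alpha_1,\dots,\alpha_m)$ (see~\cite{Juc74,GGN14}), and we denote it by $F_g(\alpha,\beta)$. The double monotone Hurwitz number of~\cite{GGN14} is $F_g(\alpha,\beta)$ times the size of the conjugacy class of~$\sigma$, and~\eqref{eqggn} is the value of $F_0(\alpha,1^d)$.

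A star of length~$k$ has $k+1$ \emph{gaps}: before, between and after its letters. A factorization thus has $d+r$ gaps. It is \emph{pointed} if one of them is marked. We let $\cF_g^\bullet$ be the set of pointed monotone factorizations, so that $|\cF^\bullet_g|=(d+r)\,F_g(\alpha,\beta)$.

\paragraph{Frames.}
A \emph{map} is a finite connected graph with a cyclic order, the \emph{rotation}, on the half-edges at each vertex. A \emph{frame} is a one-face map whose vertices, called \emph{nodes}, are properly colored black and white, and in whose rotations dangling half-edges, called \emph{stems}, have been inserted as follows.
\begin{itemize}
\item There is one black node for each cycle $(x,x\sigma,x\sigma^2,\dots)$ of~$\sigma$. Its stems are labeled $x,x\sigma,x\sigma^2,\dots$ in the order of the rotation.
\item The white stems are unlabeled. There are $d$ of them, with at least one on each white node.
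\end{itemize}
The \emph{size} $|v|$ of a node~$v$ is its number of stems, and the \emph{type} of the frame is the partition formed by the sizes of the white nodes. By Euler's formula, a frame of type~$\beta$ and genus~$g$ has $r+1$ edges.

The \emph{contour} of a frame is the following closed walk. We turn around the current node and step over the stems. When we meet an edge, we travel to its other end and resume turning just after it. This produces a cyclic word, which determines the frame. It has one letter for each stem and two for each edge: the \emph{head}, read when going from the white end to the black end, and the \emph{tail}, read on the way from black to white. Between two consecutive letters lies a \emph{corner}, which takes the color of its node.

\paragraph{Heights and weights.}
We give the corners integer \emph{heights}, which increase by one across a black stem, decrease by one across a white stem, and do not change across a head or a tail. They are defined up to a common additive constant. The height of a letter is that of the corner preceding it. The \emph{weight} of an edge is the height of its tail minus that of its head, and a \emph{zero edge} is an edge of weight~$0$. Among the black stems of minimal height, the one with the largest label is the \emph{leading stem}. Its height is also the minimal height of a corner.

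\paragraph{Mobiles.}
Let $x\in[d]$. A frame is a \emph{mobile rooted at~$x$} if all its weights are nonnegative and if, reading the contour from the stem~$x$, one meets the head of each zero edge before its tail. A \emph{leading mobile} is a frame that is a mobile rooted at its own leading stem. For type~$\beta$ and genus~$g$, we denote by $\cM_g^x$ the set of mobiles rooted at~$x$, and by $\cL_g$ the set of leading mobiles.

\paragraph{The planar case.}
When $g=0$, a frame is a plane tree, and mobiles can be recognized without heights. Define the \emph{charge} of a subtree as its number of black stems minus its number of white stems. Deleting an edge~$e$ leaves two components; the one containing the black end of~$e$ is its \emph{black side}, and the other is its \emph{white side}. The letters read from the head of~$e$ to its tail are those of the black side. Hence:
\begin{itemize}
\item the weight of $e$ is the charge of its black side; in particular, the weights of the edges at a node~$v$ add up to~$|v|$;
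\item a frame is a mobile rooted at~$x$ if and only if the weights are nonnegative and $x$ lies on the white side of every zero edge.
\end{itemize}
These conditions involve only the underlying abstract tree and the sizes of its nodes.

\subsection{Enumeration}

\paragraph{Bijections.}
Our main results are the following two bijections. They, and their inverses, can be computed in time polynomial in $d+r$.

\begin{thm}[Arbitrary genus]\label{thmg}
For every $g\ge0$, the construction of Section~\ref{secslide} is a bijection between~$\cF_g^\bullet$ and~$\cL_g$.
\end{thm}

\begin{thm}[Genus zero]\label{thmzero}
For every $x\in[d]$, the constructions of Sections~\ref{secslide} and~\ref{secorb} compose into a bijection between $\cF_0^\bullet$ and~$\cM_0^x$.
\end{thm}

\paragraph{Counting formulas.}
Consider the complete bipartite graph with black vertices $b_1,\dots,b_m$ and white vertices $w_1,\dots,w_n$, of sizes $|b_i|=\alpha_i$ and $|w_j|=\beta_j$. A spanning tree~$T$ of this graph is \emph{admissible} if the black side of each edge has nonnegative charge (total black size minus total white size), and positive charge whenever it contains~$b_1$. We write $|\Aut\beta|$ for the product of the factorials of the multiplicities of the parts of~$\beta$.

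\begin{corol}[Double numbers]\label{cordouble}
For all $\alpha$ and $\beta$,
\begin{equation}\label{eqdouble}
F_0(\alpha,\beta)=\frac{\alpha_1\cdots\alpha_m}{(d+m+n-2)\,|\Aut\beta|}\ \sum_{T\text{ admissible}}\ \prod_{v}\frac{(|v|+\deg_T v-1)!}{|v|!}\,.
\end{equation}
\end{corol}

\begin{corol}[Product formula]\label{corprod}
Assume that all the parts of $\beta$ are equal to~$q$, and that $q$ divides every~$\alpha_i$. Then
\begin{equation}\label{eqprod}
F_0(\alpha,\beta)=\frac{(d+n+m-3)!}{(d+n)!}\prod_{i=1}^m\alpha_i\binom{\alpha_i+\alpha_i/q}{\alpha_i}.
\end{equation}
For $q=1$, this is~\eqref{eqggn}.
\end{corol}

\paragraph{Earlier constructions.}
The generating series of the numbers $F_0(\alpha,\beta)$ are known. In~\cite{BCCG24}, they are obtained by an algebraic extension of equations proved combinatorially for constellations. What is new here is that the trees are put in correspondence with the factorizations themselves, with no signs and no such extension.

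Our mobiles are close relatives of the Hurwitz mobiles of~\cite{DPS14}, which encode ordinary factorizations and have labeled edges, and of the mobiles of Bouttier, Di~Francesco and Guitter~\cite{BDG04}. We borrow from these works the idea of cutting a map along a tree of geodesics issued from a marked point. The possibility of changing the order on the sheets bijectively appears in work of Campion Loth and Rattan~\cite{CLR24}. The additional point, in Section~\ref{secslide}, is to let the new order depend on the factorization, so that it becomes the order of distances to the marked point.

\subsection{Organization of the paper}

Section~\ref{secsss-dummy}\label{secsss-dummy}\ignorespaces{} closes this introduction with a short outline. In Section~\ref{secslide}, we describe the sliding bijection and prove Theorem~\ref{thmg}. In Section~\ref{secorb}, we define the rerooting operator, compute the probability that the root is leading, and deduce Theorem~\ref{thmzero}. The two corollaries are derived in Section~\ref{seccount}. Section~\ref{secconc} deals with products of several monotone words and with random generation.

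\section{Sliding bijection}\label{secslide}

The genus is arbitrary in this section.

\paragraph{Sliding.}
Let $U$ and $W$ be two words of transpositions, and let $u$ be the product of~$U$. \emph{Sliding $U$ through~$W$} replaces $UW$ with $W'U$, where $W'$ is obtained from~$W$ by changing each letter~$\tau$ into $u\tau u^{-1}$, that is, by renaming each sheet~$a$ as $au^{-1}$. This is a sequence of classical Hurwitz moves. It preserves the length, the product, and the group generated by the letters, and it can be undone once $U$ is known.

Sliding allows one to bring any sheet to the top of the order. We include a proof of this fact; see~\cite{CLR24} for bijections of the same kind.

\begin{lem}\label{lemraise}
Let $V\subseteq[d]$ and $s\in V$. There is a bijection $W\mapsto(W',C)$, made of slides, between monotone words on~$V$ and pairs formed by a monotone word on $V\setminus\{s\}$ and a star with center~$s$ and leaves in $V\setminus\{s\}$. The words $W$ and $W'C$ have the same length and the same product, and generate the same group.
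\end{lem}

\begin{proof}
The words $W'C$ are the monotone words for the order in which $s$ has been moved to the top. It is thus enough to exchange $s$ with the element~$t$ just above it, in an arbitrary total order, and to iterate. Only the stars centered at~$s$ and~$t$ are modified. Set
\[
X=\{(a\,s):a\text{ below }s\},\qquad Y=\{(a\,t):a\text{ below }s\},\qquad\theta=(s\,t).
\]
We need a bijection from $X^*(Y\cup\{\theta\})^*$ to $Y^*(X\cup\{\theta\})^*$.

Take $UZ$ with $U\in X^*$ and $Z\in(Y\cup\{\theta\})^*$, and slide $U$ through~$Z$ to get $Z'U$. The product of~$U$ fixes~$t$ and permutes the elements below~$t$, so $Z\mapsto Z'$ is a bijection of $(Y\cup\{\theta\})^*$. If $\theta$ does not occur in~$Z'$, we return $Z'U$. Otherwise, we write $Z'=Z_1\theta Z_2$ with $Z_1\in Y^*$ and slide this letter~$\theta$ through~$Z_2$. We return the resulting word $Z_1Z_2'\,\theta\,U$, in which $Z_2'$ is an arbitrary element of $(X\cup\{\theta\})^*$.

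A word of $Y^*(X\cup\{\theta\})^*$ has exactly one expression of either form: $U$ is its longest suffix in~$X^*$, and $Z'$ or~$Z_1$ is its longest prefix in~$Y^*$. The construction is therefore bijective.
\end{proof}

\subsection{The construction, from pointed factorizations}\label{secsort}

We \emph{read} a star $(a_1\,s)\cdots(a_k\,s)$ as the word $s,a_k,\dots,a_1$. The \emph{reading word} of a sequence of stars $C_0,C_1,\dots$ is obtained by reading $C_0$, then $C_1$, and so on. We let $x_1,x_2,\dots$ be the distinct sheets of this word, in their order of first occurrence.

Take an element of $\cF_g^\bullet$.

\begin{description}[style=nextline]
\item[A. Slitting at the mark]
Let $s_0$ be the center of the star containing the marked gap, and let $C_0$ be the part of this star that follows the gap. We slide $C_0$ through all the later stars. This gives a word $W_0C_0$. Since $C_0$ moves no sheet larger than~$s_0$, the word $W_0$ is monotone on~$[d]$.

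\item[B. Sorting]
For $j=1,\dots,d$, we find $x_j$ in the reading word of $C_0,\dots,C_{j-1}$ and set $s_j=x_j\sigma$. We apply Lemma~\ref{lemraise} to the sheet~$s_j$ and the word~$W_{j-1}$, which is monotone on $[d]\setminus\{s_1,\dots,s_{j-1}\}$. We call $(W_j,C_j)$ the result.
\end{description}

We say that a sequence of stars $(C_0,\dots,C_d)$, with centers $s_0,\dots,s_d$, is \emph{sorted} if:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\{s_1,\dots,s_d\}=[d]$ and, for $j\ge1$, the leaves of~$C_j$ belong to $\{s_{j+1},\dots,s_d\}$;
\item\label{S2} the leaves of $C_0$ are smaller than~$s_0$;
\item\label{S3} for $j\ge1$, the sheet $x_j$ occurs in one of $C_0,\dots,C_{j-1}$, and $s_j=x_j\sigma$.
\end{enumerate}
It is a \emph{sorted factorization} if, moreover, its total length is~$r$ and $\sigma C_d\cdots C_1C_0$ has cycle type~$\beta$.

\begin{prop}\label{propsort}
Steps A and B define a bijection between $\cF^\bullet_g$ and the set of sorted factorizations.
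\end{prop}

\begin{proof}
Step A is a bijection between monotone words with a marked gap and pairs $(W_0,C_0)$ where $W_0$ is monotone and $C_0$ satisfies~\ref{S2}. To invert it, slide $C_0$ back through the stars with centers larger than~$s_0$.

We check that $x_j$ is available at stage~$j$ of Step~B. For $j=1$, we have $x_1=s_0$. Let $2\le j\le d$, and suppose that the only sheets occurring in $C_0,\dots,C_{j-1}$ are those of $S=\{x_1,\dots,x_{j-1}\}$. Then $S$ contains the centers $x_1\sigma,\dots,x_{j-1}\sigma$, so that $S=S\sigma=\{s_1,\dots,s_{j-1}\}$. The letters of $C_0,\dots,C_{j-1}$ only move sheets of~$S$, and those of $W_{j-1}$ only move sheets outside of~$S$. As $0<|S|<d$, this contradicts transitivity. Step~B is thus well defined. The word $W_d$ is empty, and the output is a sorted factorization.

Conversely, take a sorted factorization. By~\ref{S3} and induction on~$j$, every $s_j$ is in the orbit of~$s_0$ under $\sigma$ and the transpositions, which gives transitivity. By~\ref{S1}, we may apply the inverse of Lemma~\ref{lemraise} for $j=d,\dots,1$, starting from the empty word~$W_d$, to obtain $W_{d-1},\dots,W_0$. This is the only possible preimage. It is indeed a preimage because, by~\ref{S3}, Step~B applied to $(W_0,C_0)$ selects the centers $s_1,\dots,s_d$ in this order.
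\end{proof}

\subsection{Diagrams}\label{secdiag}

We pass from sorted factorizations to frames through the following oriented maps.

\paragraph{Ports and faces.}
Consider a map whose edges are oriented in such a way that incoming and outgoing half-edges alternate around each vertex. A corner is \emph{black} if, in the rotation, it follows an incoming half-edge and precedes an outgoing one; otherwise it is \emph{white}. Black corners are also called \emph{ports}. Each port is entered by one edge and left by one edge.

The faces are directed cycles of two kinds. A \emph{black face} leaves each vertex by the port through which it entered. A \emph{white face} leaves by the previous port in the rotation.

\paragraph{Diagrams.}
A \emph{diagram} is a map as above with a \emph{root port}, at a vertex~$v_0$, and a spanning tree whose edges are oriented away from~$v_0$. The edges of the tree are called \emph{long} and the other ones \emph{short}. We require that each face contains a long edge, that the long edges are labeled bijectively by~$[d]$, and that the long edge following~$x$ in its black face is $x\sigma$.

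The \emph{tour} of a diagram starts at the root port and turns around the tree, following the long edges and stepping over the half-edges of the short ones. The next lemma is the classical coding of a tree-rooted map by its tour (see~\cite{WL72}), in our setting.

\begin{lem}\label{lemdual}
Diagrams are in bijection with frames having a distinguished black corner of minimal height. Faces become nodes of the same color, short edges become edges, and each long edge becomes a black stem with the same label and a white stem. The tour becomes the contour, and depth in the tree becomes height. The head and tail of an edge are read when the tour steps over the end and the origin of the corresponding short edge, respectively.
\end{lem}

\begin{proof}
Given a diagram, put a node in each face, an edge across each short edge, and a stem toward each side of each long edge. The rotation at a node lists the edges of its face, forward for a black face and backward for a white face. In both cases, this is the order in which the face is traced by turning according to the rotation at each vertex.

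The tour goes up a long edge while tracing its black face, and down a long edge while tracing its white face. At the origin of a short edge, it switches from the black face of this edge to its white face. At the end of a short edge, it switches from the white face to the black face. After a switch, it continues to trace the new face just after the short edge. This is exactly the definition of the contour. As the tour visits all the corners, we obtain a connected map with one face, which is a frame, and heights are depths.

Conversely, read the contour of a frame from a black corner of minimal height. The stems form a Dyck word, hence the tour of a unique rooted plane tree. Orient this tree away from the root, insert an incoming half-edge for each head and an outgoing one for each tail, and pair them as in the frame. A corner follows an incoming half-edge exactly when it follows a black stem or a head, that is, when it is black in the frame. It precedes an outgoing half-edge exactly when it precedes a black stem or a tail, which is again when it is black. The half-edges thus alternate. The two constructions are inverse to each other, since both objects are determined by the same word. The conditions on the faces of a diagram match those on the nodes of a frame.
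\end{proof}

\paragraph{Order on the ports.}
The \emph{central port} of a vertex is the one entered by a long edge, or the root port in the case of~$v_0$. We list the vertices $v_0,v_1,\dots,v_d$ in \emph{breadth-first order}: by depth and, for equal depths, in the order of the tour. We order the ports by vertex and, at each vertex, along the rotation starting from the central port. Recall the usual characterization of breadth-first order: it is the only listing in which parents precede their children and in which $v_1,\dots,v_d$ come in the same order as the ports from which their incoming long edges originate.

\begin{lem}\label{lemcond}
Consider a diagram in which the edge leaving the root port is the long edge~$x$. Its frame is a mobile rooted at~$x$ if and only if
\begin{enumerate}[label=\textup{(D)}]
\item\label{D} every short edge goes from a port to a strictly earlier port, and no loop enters the root port.
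\end{enumerate}
\end{lem}

\begin{proof}
Take a short edge from a port~$p$ at a vertex~$v$ to a port~$p'$ at a vertex~$v'$. Its weight is the depth of~$v$ minus that of~$v'$.

If $v\ne v'$, the mobile condition for this edge says that $v'$ precedes~$v$ in breadth-first order, that is, that $p'$ is earlier than~$p$.

If $v=v'$, the weight is zero, and the condition says that the head comes before the tail in the tour. If $p'$ is the root port, this fails because the head is the last letter. Otherwise, the head is read just before~$p'$ and the tail just after~$p$, so the condition says that $p'$ is earlier than or equal to~$p$. Equality is impossible, as it would give a black face without long edges.
\end{proof}

\subsection{The construction, from sorted factorizations}\label{secforward}

Let $(C_0,\dots,C_d)$ be a sorted factorization.

\begin{description}[style=nextline]
\item[C. Sewing the stars]
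For each star~$C_j$, we create a vertex~$v_j$ with one port for each letter of its reading, in this order. The root port is the first port of~$v_0$. From the port of the first occurrence of~$x_j$ in the reading word, we draw a long edge labeled~$x_j$ to the first port of~$v_j$. From the port of any later occurrence of a sheet, we draw a short edge to the port of its previous occurrence.

\item[D. Output]
We return the frame of this diagram.
\end{description}

\begin{prop}\label{propforward}
Step C produces a diagram, and its frame belongs to~$\cL_g$.
\end{prop}

\begin{proof}
By~\ref{S1}, the last occurrence of the sheet~$s_j$, for $j\ge1$, is the center of~$C_j$. Hence the first ports of $v_1,\dots,v_d$ each receive one long edge, and every other port receives one short edge. By~\ref{S3}, the long edges form a spanning tree rooted at~$v_0$, whose breadth-first order is $v_0,\dots,v_d$. The order on the ports is thus that of the reading word. Condition~\ref{D} holds, its second part because $s_0$ is not a leaf of~$C_0$.

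After the long edge~$x_j$, a black face visits all the occurrences of $s_j=x_j\sigma$, from the last to the first, and then takes the long edge $x_j\sigma$. The black faces are therefore the cycles of~$\sigma$.

Next, we follow the successive images of~$s_j$ under the letters of $C_d\cdots C_0$. It does not move before~$C_j$. In a star $(a_1\,s)\cdots(a_k\,s)$, three things can happen.
\begin{itemize}
\item A point that enters the star as~$s$ is sent to~$a_1$ (or leaves as~$s$ if $k=0$).
\item A point equal to $a_h$ just before the $h$-th letter, with $h<k$, is sent to~$s$ and then to~$a_{h+1}$.
\item A point equal to $a_k$ just before the last letter leaves the star as~$s$.
\end{itemize}
In each case, the point passes from a port to the cyclically previous port of the reading $s,a_k,\dots,a_1$. It then stays on its sheet until this sheet is next involved, which is at its previous occurrence in the reading word, if there is one. The point thus follows a white face, and the long edge after~$x_j$ in this face is $x_j\sigma C_d\cdots C_0$.

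Every white face contains a long edge. Otherwise, by~\ref{D}, it would stay at a single vertex and never enter its central port, so the ports it visits would decrease forever. We thus have a diagram, and its frame has type~$\beta$.

There are $d+1+r$ ports, hence $r+1$ short edges, so the frame has genus~$g$. It is a mobile rooted at $x_1=s_0$ by Lemma~\ref{lemcond}. Finally, its black stems of minimal height are the labels of the long edges leaving~$v_0$, namely the sheets occurring in~$C_0$. By~\ref{S2}, the stem~$s_0$ is leading.
\end{proof}

\begin{exa}\label{exa1}
Let $\sigma=(1\,2)(3)$, and mark the last gap of the factorization $(1\,3)(1\,3)$. Then $C_0$ is empty with center~$3$, and the reading word is $3\mid 3\,1\,1\mid 2\mid 1$. Writing $\circ$ for a white stem, and $e^+$, $e^-$ for the head and tail of an edge~$e$, the contour of the output is
\[
3\ e^-\ f^+\ 1\ 2\ h^-\ \circ\ \circ\ h^+\ f^-\ \circ\ e^+ .
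\]
The mobile is a path whose edges $e$, $f$, $h$ have weights $1$, $0$, $2$.
\end{exa}

\subsection{The construction, from leading mobiles}\label{secback}

Take an element of~$\cL_g$.

\begin{description}[style=nextline]
\item[1. Diagram]
We distinguish the corner preceding the leading stem and apply Lemma~\ref{lemdual}. By Lemma~\ref{lemcond}, the diagram satisfies~\ref{D}.

\item[2. Labels]
We give each port the label of the first long edge met when following its black face from this port.

\item[3. Output]
We let $C_j$ be the star whose reading is the list of the labels of the ports of~$v_j$.
\end{description}

\begin{prop}\label{propback}
The output is a sorted sequence of stars, and Step~C applied to it gives back the diagram of Step~1.
\end{prop}

\begin{proof}
A central port entered by the long edge~$x$ gets the label $x\sigma$, so that $\{s_1,\dots,s_d\}=[d]$. For $j\ge1$, the ports labeled~$s_j$ are those of a directed path of short edges, going from the central port of~$v_j$ to the origin of the long edge~$s_j$. By~\ref{D}, they strictly decrease along this path.

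In particular, the last port labeled~$s_j$ is the central port of~$v_j$, which gives~\ref{S1}. The first port with a given label is the origin of the long edge with this label. As the vertices are in breadth-first order, $x_j$ is the label of the long edge entering~$v_j$, which gives~\ref{S3}. The same description of the paths shows that the edges are exactly those drawn in Step~C.

It remains to check~\ref{S2}. The label $s_0$ of the root port is the leading stem. Let $y$ be the label of another port of~$v_0$. From this port on, the path of the label~$y$ stays at~$v_0$. Hence the long edge~$y$ leaves~$v_0$, and the stem~$y$ has minimal height. Moreover $y\neq s_0$, since otherwise the path would end with a loop entering the root port. Therefore $y<s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmg}]
By Proposition~\ref{propback}, and by the count of ports and the description of white faces in the proof of Proposition~\ref{propforward}, Steps~1--3 send an element of~$\cL_g$ to a sorted factorization, from which Steps~C and~D recover it. Conversely, in the diagram produced by Step~C, Step~2 gives each port its letter in the reading word. Sorted factorizations are thus in bijection with~$\cL_g$, and we conclude with Proposition~\ref{propsort}.
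\end{proof}

\section{Leading probability}\label{secorb}

From now on, $g=0$. The sets $\cM_0^x$ are easy to count, whereas being leading is a global condition. We consider the set
\[
\cM=\big\{(x,M):x\in[d],\ M\in\cM_0^x\big\},
\]
and identify $\cL_0$ with the subset of the pairs $(x,M)$ in which $x$ is the leading stem of~$M$. We will see that this subset has density $1/d$ in every orbit of a rerooting operator on~$\cM$.

\subsection{Blocks and sites}

\paragraph{Blocks.}
The \emph{blocks} of a mobile are the plane trees with stems that remain when its zero edges are deleted. Both sides of a zero edge have charge~$0$. The contour of a block is thus obtained from that of the mobile by erasing factors of charge~$0$. It follows that each block has charge~$0$, that its corners inherit heights from the mobile, and that its edges keep their weights.

Conversely, join the same blocks into a tree by any edges between black and white corners. The new edges are zero edges, and the other edges keep their weights. The heights of the resulting frame are obtained by shifting those of each block in such a way that the two corners joined by each zero edge have equal heights.

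\paragraph{Sites.}
In the contour of a block, the corners of a given height alternate in color. Indeed, a black corner is followed either by a tail or by a black stem. In the first case, the next corner is white and has the same height. In the second case, the contour goes up, and it first comes back to this height through a white stem, hence at a white corner. The argument for a white corner is symmetric.

A \emph{site} of a block is a pair made of a black corner and of the next corner of the same height, which is white. Each corner of the block belongs to exactly one site.

\paragraph{Lists.}
In a mobile rooted at~$x$, the block containing~$x$ is the \emph{root block}. Every other block has a \emph{parent edge}, the first zero edge on its path to the root block. The condition on zero edges says that each block carries the black end of its parent edge. Each site then has a \emph{list}, possibly empty: the zero edges attached to its white corner, in the order of the rotation.

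A mobile rooted at~$x$ with given blocks is thus described by the following data: for each block other than the root block, the site carrying the black end of its parent edge; and the distribution of the parent edges into the lists. The only constraint is that following parent edges always leads to the root block.

\subsection{Rerooting operator for mobiles}

\paragraph{Moving the root.}
Let $M\in\cM_0^x$ and $y\in[d]$. The zero edges that prevent $M$ from being rooted at~$y$ are those separating $x$ from~$y$. We reverse them as follows.

\begin{description}[style=nextline]
\item[I. Sliding path]
Let $B_0,\dots,B_k$ be the blocks met on the way from the stem~$x$ to the stem~$y$. For $1\le j\le k$, let $e_j$ be the parent edge of~$B_j$. Its white end is in a site~$u_j$ of~$B_{j-1}$, and its black end is in a site~$u_j'$ of~$B_j$. It may happen that $u'_j=u_{j+1}$.

\item[II. Slitting]
For each~$j$, we cut the list of~$u_j$ just before~$e_j$ and detach its final part, which we write $(e_j,L_j)$. We also detach the black end of~$e_j$.

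\item[III. Sliding, sewing]
Once all the cuts are made, we slide each detached part one step along the path: we append $(e_j,L_j)$ to the list of~$u_j'$. We attach the black end of~$e_j$ to the black corner of~$u_j$. The result is denoted by $R_{x\to y}(M)$.
\end{description}

Each end of~$e_j$ thus moves by one notch, to the other corner of its site. The zero edges that precede~$e_j$ in its list stay in place, and those that follow it advance by one block.

\begin{lem}\label{lemreroot}
The mapping $R_{x\to y}$ is a bijection from $\cM_0^x$ to $\cM_0^y$, with inverse $R_{y\to x}$. It preserves the heights of all the stems, up to a common constant. In particular, it preserves the leading stem.
\end{lem}

\begin{proof}
After the operation, $e_j$ has its black end on~$B_{j-1}$ and its white end on~$B_j$. Every block outside the path keeps the black end of its parent edge. The white end of this edge either stays in place or moves from one block of the path to the next. Hence each block other than~$B_k$ carries exactly one black end, and following these edges leads first to the path and then to~$B_k$. The result is thus a mobile rooted at~$y$, with the same blocks.

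In this mobile, the path from $y$ to~$x$ meets $B_k,\dots,B_0$ and uses the edges $e_k,\dots,e_1$, with the roles of $u_j$ and~$u'_j$ exchanged. The sites $u'_1,\dots,u'_k$ lie in distinct blocks, so $e_j$ is followed exactly by~$L_j$ in the list of~$u'_j$. Therefore $R_{y\to x}$ detaches the same parts $(e_j,L_j)$, leaves the same truncated lists, and puts each part and each black end back where it was in~$M$.

Finally, keep on each block the heights it has in~$M$. The sites $u_j$ and~$u_j'$ have the same height, since $e_j$ joins them in~$M$. Each end of a zero edge is thus moved to a corner of the same height. These heights still agree across every zero edge, so they are the heights of $R_{x\to y}(M)$.
\end{proof}

\begin{exa}
For the mobile of Example~\ref{exa1}, the mapping $R_{3\to1}$ reverses the edge~$f$ and gives the contour
\[
1\ 2\ h^-\ \circ\ \circ\ f^+\ e^-\ \circ\ e^+\ 3\ f^-\ h^+ .
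\]
In both mobiles, the stems $3$, $1$, $2$ have heights $0$, $1$, $2$.
\end{exa}

\paragraph{Orbits.}
The \emph{rerooting operator} is the mapping
\[
\mathsf R\colon\cM\to\cM,\qquad (x,M)\mapsto\big(x+1,\,R_{x\to x+1}(M)\big),
\]
where $d+1$ stands for~$1$. By Lemma~\ref{lemreroot}, it is a permutation of~$\cM$. The length of each of its orbits is a multiple of~$d$.

\paragraph{Orbit property.}
The announced probability can now be read on a single orbit.

\begin{prop}\label{proporbit}
Among any $d$ consecutive elements of an orbit of~$\mathsf R$, exactly one belongs to~$\cL_0$. In particular, the root is leading for a proportion $1/d$ of every orbit.
\end{prop}

\begin{proof}
By Lemma~\ref{lemreroot}, all the mobiles of an orbit have the same leading stem. Over $d$ consecutive elements, the root takes each value of~$[d]$ once.
\end{proof}

\begin{rem}
Like the orbit properties of~\cite{BFL24}, this is a case of homomesy in the sense of Propp and Roby~\cite{PR15}.
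\end{rem}

\begin{proof}[Proof of Theorem~\ref{thmzero}]
Along an orbit, the elements of~$\cL_0$ occur every $d$ steps, and so do the elements with root~$x$. Moving each element of~$\cL_0$ forward until its root is~$x$, which takes fewer than $d$ steps, is thus a bijection from $\cL_0$ to~$\cM_0^x$. We compose it with the bijection of Theorem~\ref{thmg}.
\end{proof}

\section{Derivation of the counting formulas}\label{seccount}

We choose $x$ in the first cycle of~$\sigma$. By Theorem~\ref{thmzero},
\begin{equation}\label{eqmain}
(d+m+n-2)\,F_0(\alpha,\beta)=|\cM_0^x| .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cordouble}]
A mobile has no nontrivial automorphism, because its black stems are labeled. There are thus $|\Aut\beta|$ ways of naming its white nodes $w_1,\dots,w_n$ with $|w_j|=\beta_j$. By the description of planar mobiles in Section~\ref{secdef}, a mobile with named nodes consists of an admissible tree~$T$ and of an arbitrary rotation at each node.

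At a node of degree~$\delta$, the $\delta$ edges are distinguishable. At~$b_i$, they are inserted among $\alpha_i$ labeled stems whose cyclic order is prescribed, in $(\alpha_i+\delta-1)!/(\alpha_i-1)!$ ways. At~$w_j$, they are arranged cyclically together with $\beta_j$ identical stems, in $(\beta_j+\delta-1)!/\beta_j!$ ways. Formula~\eqref{eqdouble} now follows from~\eqref{eqmain}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corprod}]
Write $\alpha_i=qa_i$ and $N=d+n=(q+1)(a_1+\dots+a_m)$. We view a mobile as a tree hanging from the node that carries~$x$. All the weights are multiples of~$q$, and those at a white node add up to~$q$. The edge from a white node to its parent has $x$ on its black side, so it is not a zero edge. It therefore has weight~$q$, and the edges from a white node to its children have weight~$0$. As a result, the $i$-th black node has exactly $a_i$ children. Conversely, any frame of type~$\beta$ with this property is a mobile rooted at~$x$, since the subtree hanging from each black node has charge~$0$.

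We first place the edges around the black nodes. For $i=1$, there are $\binom{\alpha_1+a_1-1}{a_1}$ choices. For $i\ge2$, there are $\alpha_i$ positions for the edge to the parent, and then $\binom{\alpha_i+a_i}{a_i}$ choices for the other edges.

Around a white node, the $q$ stems and the edge to the parent delimit $q+1$ slots. There are thus $(q+1)a_i$ slots just below the $i$-th black node, and each of them receives a sequence of black nodes. We encode an empty sequence by a leaf. We encode a sequence starting with the $i$-th black node by a vertex named~$i$ with $(q+1)a_i+1$ ordered subtrees, which encode the slots below this node and the rest of the sequence. The ways of filling the slots then correspond to the plane forests with $(q+1)a_1$ trees, with internal vertices $2,\dots,m$ of these arities, and with $N$ leaves.

Such a forest is determined by the list of its $N+m-1$ vertices in prefix order. There are $(N+m-1)!/N!$ arrangements of these symbols. By the cycle lemma~\cite{DM47}, exactly $(q+1)a_1$ of the $N+m-1$ cyclic shifts of any arrangement are prefix codes of forests. Hence
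\[
|\cM_0^x|=(q+1)\,a_1\,\frac{(N+m-2)!}{N!}\,\binom{\alpha_1+a_1-1}{a_1}\prod_{i=2}^m\alpha_i\binom{\alpha_i+a_i}{a_i}
=\frac{(N+m-2)!}{N!}\prod_{i=1}^m\alpha_i\binom{\alpha_i+a_i}{a_i}.
\]
Dividing by $d+m+n-2=N+m-2$ gives~\eqref{eqprod}.
\end{proof}

\section{Concluding remarks}\label{secconc}

\subsection{Several monotone words}

Let $F_0^{(q)}(\alpha,\beta)$ be the number of $q$-tuples $(W_1,\dots,W_q)$ of monotone words on~$[d]$, of total length $m+n-2$, such that $\sigma W_1\cdots W_q$ has cycle type~$\beta$ and such that $\sigma$ and the letters act transitively. The same bijection counts these tuples.

\begin{prop}
We have $F_0^{(q)}(\alpha,\beta)=q^{1-m}F_0(q\alpha,q\beta)$. In particular,
\[
F_0^{(q)}(\alpha,1^d)=q\,\frac{\big((q+1)d+m-3\big)!}{\big((q+1)d\big)!}\prod_{i=1}^m\alpha_i\binom{(q+1)\alpha_i}{\alpha_i}.
\]
\end{prop}

Up to sign, the last expression is the formula of~\cite{BMS00} for products of $k$ arbitrary permutations, evaluated at $k=-q$. That formula now has a bijective proof at the negative integers as well.

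\begin{proof}
We take as sheets the pairs $(z,c)\in[d]\times[q]$, ordered first by their \emph{layer}~$c$ and then by~$z$. Let $\hat\sigma$ send $(z,c)$ to $(z,c+1)$ for $c<q$, and $(z,q)$ to $(z\sigma,1)$. It has cycle type~$q\alpha$. Writing $W_c$ in layer~$c$ gives a monotone word~$\hat W$, and the $q$-th power of $\hat\sigma\hat W$ acts on layer~$q$ as $\sigma W_1\cdots W_q$. Transitivity is equivalent for the two objects. Our tuples thus correspond to the monotone factorizations for $\hat\sigma$ and~$q\beta$ that are \emph{layered}, in the sense that each transposition stays within a layer.

Slides preserve this property. In the diagram, it means that the ports of each vertex have their labels in a single layer. We claim that this holds if and only if the difference between the height and the layer of a black stem is constant modulo~$q$. If each vertex has a layer, then layer and depth both increase by one along each long edge, which gives one implication. For the other one, note that all the weights are multiples of~$q$. A port labeled~$y$ is joined by short edges to the origin of the long edge~$y$, so its depth is congruent to the height of the stem~$y$. The layer of its label then depends only on its vertex.

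By Lemma~\ref{lemreroot}, this condition is preserved by rerooting. In any mobile of~$\cM_0^x$, the difference is constant modulo~$q$ on each black node, because the branches lying between two consecutive stems have charges divisible by~$q$. Replacing each label~$y$ by $y\hat\sigma$ on one black node not carrying~$x$ is a bijection of~$\cM_0^x$, which shifts the constant of this node by one and leaves the others unchanged. The $m$ constants thus agree for a proportion $q^{1-m}$ of the mobiles. This proves the first identity, and the second follows from Corollary~\ref{corprod}.
\end{proof}

\subsection{Random generation}

Steps A and B use at most $d^2+1$ slides, Steps~C and~D are traversals, and Theorem~\ref{thmzero} requires fewer than~$d$ rerootings. This justifies the polynomial time announced in the introduction.

In the setting of Corollary~\ref{corprod}, a uniform mobile is obtained from uniform choices at the black nodes, a uniform arrangement of $N+m-1$ symbols, and a uniform choice among its valid cyclic shifts. Since all the factorizations have the same number of gaps, inverting our bijection and forgetting the mark produces an exactly uniform monotone factorization. No rejection and no table of counting coefficients are needed.

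\subsection{Higher genus}

Theorem~\ref{thmg} holds in every genus, but the rerooting operator relies on the fact that each zero edge disconnects the mobile. We do not know whether $|\cL_g|=|\cM_g^x|$ for $g\ge1$. This would follow from any way of moving the root that preserves the heights of the black stems.

\end{document}
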